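\documentclass[leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\scrq}{\mathscr{Q}}
\newcommand{\scrr}{\mathscr{R}}
\newcommand{\scrs}{\mathscr{S}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the infinitary $n$-cube shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{55Q52, 55Q20}
\keywords{higher homotopy group, infinite product, infinitary commutativity, little $n$-cubes}

\begin{abstract}
In this paper, we give a short, self-contained proof of Brazas's infinitary $n$-cube shuffle theorem, including the version in which finitely many cubes are held fixed. A single elementary induction covers all cases: each cube departs before the cubes that precede it, waits at a point they never visit, and proceeds to its destination after they have stopped.
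\end{abstract}

\maketitle

\section{Introduction}

Higher homotopy groups are commutative because, when $n\geq 2$, two small cubes in $I^n$ have room to pass each other. This is the geometry behind the Eckmann-Hilton Principle \cite{EckHilt} and the little $n$-cubes operad \cite{BV,May}. In a space such as the $n$-dimensional Hawaiian earring, one may also concatenate infinitely many $n$-loops, and working with these products requires homotopies that move infinitely many cubes.

Eda and Kawamura \cite{EK} constructed such homotopies in their study of shrinking wedges, and Kawamura \cite{Kawamura} used a related rearrangement for one particular configuration. The general result, Theorem \ref{mainthm} below, is due to Brazas \cite{Shuffle} and is applied in \cite{Sequential,Whitehead}. The proof in \cite{Shuffle} has four cases. Finite configurations are handled first, without and then with fixed cubes. For an infinite configuration, $I^n$ is cut into $3^n$ blocks, the finite case is used to split off one factor, and the process is repeated to give an infinite sequence of homotopies, which are then glued together. Finally, fixed cubes are accommodated by refining cubical decompositions and transporting the other blocks into an auxiliary cube.

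The purpose of this paper is to replace all four cases with one direct construction. We do not subdivide $I^n$, glue an infinite sequence of homotopies, or assume the finite case. Only elementary point-set topology is used.

Fix $n\geq 2$. An \textit{$n$-domain} is a family $\scrr=\{R_k\mid k\in K\}$, $\emptyset\neq K\subseteq\bbn$, of $n$-cubes in $I^n$ with pairwise disjoint interiors. A \textit{$K$-sequence} is a family of maps $f_k:(I^n,\partial I^n)\to(X,x)$, $k\in K$, such that each neighborhood of $x$ contains $\im(f_k)$ for all but finitely many $k$. The \textit{$\scrr$-concatenation} $\prod_{\scrr}f_k$ is a rescaled copy of $f_k$ on each $R_k$ and takes the value $x$ elsewhere.

\begin{theorem}[Infinitary $n$-Cube Shuffle {\cite[Theorem 1.1]{Shuffle}}]\label{mainthm}
Let $\scrr=\{R_k\mid k\in K\}$ and $\scrs=\{S_k\mid k\in K\}$ be $n$-domains and let $\{f_k\}_{k\in K}$ be a $K$-sequence. Then $\prod_{\scrr}f_k$ and $\prod_{\scrs}f_k$ are homotopic rel.\ $\partial I^n$ within $\bigcup_{k\in K}\im(f_k)$. If $F\subseteq K$ is finite, $R_k=S_k$ for every $k\in F$, and $I^n\backslash\bigcup_{k\in F}R_k$ is path connected, then the homotopy can also be taken to be constant on $\bigcup_{k\in F}R_k$.
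\end{theorem}

The obstacle is that a cube may be completely walled in by infinitely many others. We get around this by choosing the routes of the cubes in the order $1,2,3,\dots$ and having the cubes move in the order
\[\dots,3,2,1,\ 1,2,3,\dots.\]
When the route of cube $k$ is chosen, only cubes $1,\dots,k-1$ need to be avoided, and there is some point that they never visit. Cube $k$ travels to this point before any of them has started, waits there, and continues to its destination after all of them have stopped. Thus it only ever has to go around finitely many \textit{stationary} cubes.

Adding one strand at a time is a familiar idea for configurations of points. It underlies the fibrations of Fadell and Neuwirth \cite{FN}, and Eda and Kaneto \cite[Proposition 2.1]{EdaKaneto} use it to connect infinite configurations of points in the plane. Shrinking the cubes, and using time intervals that accumulate at an endpoint, are devices found in \cite[Lemmas 2.3 and 4.6]{Shuffle}. What we add is the ``first to leave, last to arrive'' schedule, which allows a new strand to avoid solid moving cubes while staying in a prescribed open set.

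In Section \ref{sectionprelim}, we fix notation and record two elementary lemmas. In Section \ref{sectionproof}, we construct the routes (Lemma \ref{mainlemma}) and deduce Theorem \ref{mainthm}. In Section \ref{sectionconsequences}, we observe that the same construction allows infinitely many cubes to be held fixed.

\section{Preliminary definitions and $n$-domain motions}\label{sectionprelim}

Throughout, $I=[0,1]$ and $(X,x)$ is any based space. An \textit{$n$-cube} is a set $R=\prod_{i=1}^n[a_i,b_i]\subseteq I^n$ with $a_i<b_i$ for all $i$. Interiors and boundaries are taken in $\bbr^n$, so an open set that misses $\Int(R)$ also misses $R$. Let $L_R:\bbr^n\to\bbr^n$ be the affine map
\[L_R(y)=\left(\frac{y_1-a_1}{b_1-a_1},\dots,\frac{y_n-a_n}{b_n-a_n}\right),\]
which takes $R$ onto $I^n$. The concatenation $\prod_{\scrr}f_k$ equals $f_k\circ L_{R_k}$ on $R_k$ and equals $x$ outside $\bigcup_kR_k$. This is unambiguous since a point common to two of the cubes lies on the boundary of both.

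\begin{definition}
A \textit{path of $n$-cubes} is a family of $n$-cubes $Q(t)=\prod_{i=1}^n[a_i(t),b_i(t)]$, $t\in I$, where the functions $a_i,b_i$ are continuous. A \textit{motion} from an $n$-domain $\scrr$ to an $n$-domain $\scrs$, both indexed by $K$, consists of paths of $n$-cubes $Q_k$ from $R_k$ to $S_k$, $k\in K$, such that $\scrq(t)=\{Q_k(t)\mid k\in K\}$ is an $n$-domain for every $t\in I$.
\end{definition}

Motions may be reversed, and two consecutive motions may be concatenated.

\begin{example}[Shrinking]\label{shrinking}
If $\scrr$ is an $n$-domain and $R_k'\subseteq R_k$ is an $n$-cube for each $k$, then linear interpolation of the endpoints $a_i,b_i$ gives a motion from $\scrr$ to $\{R_k'\mid k\in K\}$ in which the $k$-th cube stays inside $R_k$.
\end{example}

Note that a motion is not required to be uniformly continuous in $k$ in any sense. The next lemma shows that no such condition is needed.

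\begin{lemma}\label{homotopylemma}
Given a motion $\{Q_k\}$ from $\scrr$ to $\scrs$ and a $K$-sequence $\{f_k\}$, the formula $H(\,\cdot\,,t)=\prod_{\scrq(t)}f_k$ defines a homotopy rel.\ $\partial I^n$ from $\prod_{\scrr}f_k$ to $\prod_{\scrs}f_k$ with image in $\bigcup_k\im(f_k)$. It is constant on $R_k$ whenever the path $Q_k$ is constant.
\end{lemma}

\begin{proof}
Everything but the continuity of $H$ is immediate from the formula. Extend each $f_k$ continuously to $\bbr^n$ by the value $x$, and define the continuous map $h_k:I^n\times I\to X$ by $h_k(y,t)=f_k(L_{Q_k(t)}(y))$. Then $h_k(y,t)=x$ unless $y\in\Int(Q_k(t))$. Hence, at each point, at most one $h_k$ has a value other than $x$, and $H$ takes that value (or the value $x$ if there is none). For an open set $V\subseteq X$, it follows that
\[H^{-1}(V)=\bigcup_{k}h_k^{-1}(V)\ \text{ if }x\notin V,\qquad H^{-1}(V)=\bigcap_{k}h_k^{-1}(V)\ \text{ if }x\in V.\]
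In the intersection, all but finitely many terms equal $I^n\times I$ because $\{f_k\}$ is a $K$-sequence. Thus $H^{-1}(V)$ is open in both cases.
\end{proof}

The following standard fact is our only use of the hypothesis $n\geq 2$.

\begin{lemma}\label{detourlemma}
If $U\subseteq\bbr^n$ is open and path connected and $Q\subseteq U$ is an $n$-cube, then $U\backslash Q$ is open and path connected.
\end{lemma}

\begin{proof}
Openness is clear. Given $p,q\in U\backslash Q$, enlarge $Q$ slightly to a closed box $B\subseteq U\backslash\{p,q\}$ with $Q\subseteq\Int(B)$. Take a path in $U$ from $p$ to $q$. If it meets $B$, replace the portion between its first and last visits to $B$ by a path in $\partial B$, which is path connected since $n\geq 2$.
\end{proof}

\section{The Finite and Infinite Cases}\label{sectionproof}

\begin{lemma}\label{mainlemma}
Let $U\subseteq(0,1)^n$ be open and path connected, and let $\scrr=\{R_k\mid k\in K\}$ and $\scrs=\{S_k\mid k\in K\}$ be $n$-domains whose cubes all have interior in $U$. Then there is a motion from $\scrr$ to $\scrs$ in which every cube has interior in $U$ at all times.
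\end{lemma}

\begin{proof}
Reindex so that $K$ is $\bbn$ or $\{1,\dots,m\}$, and put $t_k=2^{-k}$. We inductively construct paths of $n$-cubes $Q_k$ satisfying:
\begin{enumerate}
\item $Q_k(t)\subseteq U\backslash\bigcup_{j<k}Q_j(t)$ for all $t\in I$,
\item $Q_k(0)\subseteq\Int(R_k)$ and $Q_k(1)\subseteq\Int(S_k)$,
\item $Q_k$ is constant on $[0,t_{k+1}]$ and on $[1-t_{k+1},1]$.
\end{enumerate}
This will suffice. By (1), these paths form a motion in $U$ from $\{Q_k(0)\}$ to $\{Q_k(1)\}$. By (2) and Example \ref{shrinking}, we may precede it by shrinking each $R_k$ to $Q_k(0)$ and follow it by expanding each $Q_k(1)$ to $S_k$.

Let $k\in K$ and suppose $Q_j$ has been constructed for all $j<k$. Write $U_t=U\backslash\bigcup_{j<k}Q_j(t)$ for the region that is free at time $t$. By (3),
\begin{equation}\label{rest}\tag{$\ast$}
U_t=U_0\ \text{ for }t\leq t_k\qquad\text{and}\qquad U_t=U_1\ \text{ for }t\geq 1-t_k.
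\end{equation}
By (1) and repeated use of Lemma \ref{detourlemma}, $U_0$ and $U_1$ are path connected. Pick $r\in\Int(R_k)$ and $s\in\Int(S_k)$. Since $\scrr$ and $\scrs$ are $n$-domains, (2) gives $r\in U_0$ and $s\in U_1$.

The set $T=\{(y,t)\mid y\in Q_j(t)\text{ for some }j<k\}$ is closed in $I^n\times I$, so its projection to $I^n$ is a compact subset of $U$. Being a non-empty open subset of $\bbr^n$, $U$ is not compact. Hence some $z\in U$ lies outside this projection, that is, $z\in U_t$ for all $t\in I$. Choose a path $\gamma:I\to U$ that is
\[\begin{array}{ll}
\text{constant at }r&\text{on }[0,t_{k+1}],\\[2pt]
\text{a path in }U_0\text{ from }r\text{ to }z&\text{on }[t_{k+1},t_k],\\[2pt]
\text{constant at }z&\text{on }[t_k,1-t_k],\\[2pt]
\text{a path in }U_1\text{ from }z\text{ to }s\quad&\text{on }[1-t_k,1-t_{k+1}],\\[2pt]
\text{constant at }s&\text{on }[1-t_{k+1},1].
\end{array}\]
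By \eqref{rest} and the choice of $z$, we have $\gamma(t)\in U_t$ for all $t$. In other words, the compact set $\{(\gamma(t),t)\mid t\in I\}$ lies in the open subset $(U\times I)\backslash T$ of $\bbr^n\times I$. Therefore, for sufficiently small $\epsilon_k>0$, the path of $n$-cubes
\[Q_k(t)=\gamma(t)+[-\epsilon_k,\epsilon_k]^n\]
satisfies (1). It satisfies (2) after decreasing $\epsilon_k$ if necessary, and it satisfies (3) by the choice of $\gamma$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The first statement is the case $F=\emptyset$ of the second, and we may assume $F\neq K$. Let $A=\bigcup_{k\in F}R_k=\bigcup_{k\in F}S_k$ and $U=(0,1)^n\backslash A$. Then $U$ is open and contains $\Int(R_k)$ and $\Int(S_k)$ for all $k\in K\backslash F$.

To see that $U$ is path connected, join given points $p,q\in U$ by a path in $I^n\backslash A$ and compose it with the nearest-point retraction $I^n\to[\delta,1-\delta]^n$. For small $\delta>0$, the new path still has endpoints $p,q$ and still misses the compact set $A$, so it lies in $U$.

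Apply Lemma \ref{mainlemma} to the cubes indexed by $K\backslash F$. As their interiors never meet $A$, adding the constant paths at $R_k$, $k\in F$, gives a motion from $\scrr$ to $\scrs$. Lemma \ref{homotopylemma} turns this motion into the required homotopy.
\end{proof}

\begin{remark}
The order of departure matters. Suppose $R_1\subseteq(0,1)^n$ and every neighborhood of every point of $\partial R_1$ contains some $R_k$, $k>1$. As long as the other cubes remain inside their original positions, the center of the first cube cannot cross $\partial R_1$, however much the cubes are shrunk. So cube $1$ cannot leave first. In Lemma \ref{mainlemma}, all the other cubes have moved aside by the time it starts. When $K$ is infinite, no cube is the first to leave, but each individual path $Q_k$ is continuous, and Lemma \ref{homotopylemma} asks for nothing more.
\end{remark}

\section{Some direct consequences of Lemma \ref{mainlemma}}\label{sectionconsequences}

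Since Lemma \ref{mainlemma} applies to any connected open subset of $(0,1)^n$, the fixed cubes in Theorem \ref{mainthm} may be infinite in number and may even separate $I^n$.

\begin{corollary}
Let $\scrr$, $\scrs$, and $\{f_k\}_{k\in K}$ be as in Theorem \ref{mainthm}. Let $F\subseteq K$ be any set with $R_k=S_k$ for all $k\in F$, and let $A$ be the closure of $\bigcup_{k\in F}R_k$. Suppose that, for each $k\in K\backslash F$, the sets $\Int(R_k)$ and $\Int(S_k)$ lie in the same component of $(0,1)^n\backslash A$. Then $\prod_{\scrr}f_k\simeq\prod_{\scrs}f_k$ rel.\ $\partial I^n\cup\bigcup_{k\in F}R_k$ by a homotopy in $\bigcup_{k\in K}\im(f_k)$.
\end{corollary}

\begin{proof}
Each component $U$ of $(0,1)^n\backslash A$ is open and path connected. Apply Lemma \ref{mainlemma} in each $U$ to the cubes whose interiors it contains, if there are any. These motions, together with the constant paths at $R_k$, $k\in F$, form a motion from $\scrr$ to $\scrs$. Now apply Lemma \ref{homotopylemma}.
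\end{proof}

\begin{remark}
In \cite[Remark 5.7]{Shuffle}, the $n$-domains indexed by $\bbn$ are given the product topology to form a space $\mathcal{C}_n(\omega)$ that extends the little $n$-cubes operad. A motion is exactly a path in this space. Thus the case $U=(0,1)^n$ of Lemma \ref{mainlemma} is a direct proof of the fact, noted there, that $\mathcal{C}_n(\omega)$ is path connected.
\end{remark}

\end{document}
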